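\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\setcond}[2]{\left\{#1\,:\,#2\right\}}

\newtheoremstyle{mythmstyle}{\topsep}{\topsep}{\itshape}{}{\scshape}{.}{3pt}{}
\theoremstyle{mythmstyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{Aperiodicity and spectrality of lattice-convex and star-shaped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite subset of $\Z^n$ is called lattice-convex if it contains all integer points of its convex hull. For convex bodies, the periodic tiling conjecture and Fuglede's spectral set conjecture are theorems. For general sets both are false. Greenfeld and Kolountzakis made the counterexamples connected and asked whether a stronger hypothesis, such as being a topological ball, restores the conjectures.

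We show that the periodic tiling conjecture and both directions of Fuglede's conjecture fail for star-shaped topological balls, and that their discrete versions fail for lattice-convex sets. In fact, from an arbitrary finite set $F\subseteq\Z^d$ we construct a lattice-convex down-set $K\subseteq\{0,1,2,3\}^n$ which tiles, tiles periodically, or is spectral exactly when $F$ has the same property. The dimension $n$ depends on $F$ and is large.

The construction rests on reflecting one summand of a Minkowski sum, the operation behind the homometric lattice-convex sets of Averkov and Langfeld. If the sum is not direct, this operation preserves the difference set but can change the cardinality. This allows a single lattice-convex tile to enforce a whole system of tiling equations.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 52C22; Secondary: 05B45, 42B10, 52B20, 52C23

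\smallskip
\noindent\emph{Key words and phrases.} Aperiodic tile, difference set, down-set, Fuglede's conjecture, homometric sets, lattice-convex set, spectral set, star body, translational tiling.

\section{Introduction}\label{sec:intro}

Background on translational tilings and spectral sets can be found in \cite{Ko04}, and background on sumsets in \cite{TV}. Apart from the known counterexamples collected in Theorem~\ref{thm:known}, the proofs of our main results use only elementary tools.

Let $\Gamma$ be a finitely generated abelian group, with neutral element $o$. For $X,Y\subseteq\Gamma$ we write $X\pm Y:=\setcond{x\pm y}{x\in X,\ y\in Y}$, and we call $D(X):=X-X$ the \emph{difference set} of $X$. The notation $X\oplus Y$ indicates that the sum is \emph{direct}, that is, $D(X)\cap D(Y)=\{o\}$. The standard basis of $\Z^n$ is $e_1,\ldots,e_n$. A finite set $K\subseteq\Z^n$ is \emph{lattice-convex} if $K=\conv(K)\cap\Z^n$. A set $K\subseteq\Z_{\ge0}^n$ is a \emph{down-set} if together with $x$ it contains every $y\in\Z_{\ge 0}^n$ with $y\le x$ coordinatewise.

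\paragraph{Tiling problems.}
Let $X\subseteq\Gamma$ be nonempty and finite. A \emph{complement} of $X$ is a set $A$ with $A\oplus X=\Gamma$. It is \emph{periodic} if it is invariant under a subgroup of finite index. A \emph{spectrum} of $X$ is a set of $\card X$ characters of $\Gamma$ which are pairwise orthogonal on $X$. We are concerned with three properties that $X$ may have:
\begin{enumerate}
\item[(T)] $X$ has a complement ($X$ \emph{tiles}).
\item[(P)] $X$ has a periodic complement ($X$ \emph{tiles periodically}).
\item[(S)] $X$ has a spectrum ($X$ is \emph{spectral}).
\end{enumerate}
Several sets have one of these properties \emph{jointly} if the same complement or spectrum serves for all of them. For a bounded set $\Omega\subseteq\R^n$ of positive measure, (T) means that translates of $\Omega$ cover almost every point exactly once, (P) means that the set of translation vectors can be chosen invariant under a lattice of rank $n$, and (S) means that $L^2(\Omega)$ has an orthogonal basis of characters of $\R^n$.

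The \emph{periodic tiling conjecture} \cite{LW} is the implication (T)\,$\Rightarrow$\,(P), and \emph{Fuglede's conjecture} \cite{Fu} is the equivalence (T)\,$\Leftrightarrow$\,(S). Both hold for convex bodies in every dimension, by the theorems of Venkov \cite{Ve} and McMullen \cite{Mc} and of Lev and Matolcsi \cite{LM}. The first one also holds in $\Z^2$ \cite{Bh} and for topological discs in $\R^2$ \cite{Ke}. In general, all three implications fail.

\begin{theorem}[Known counterexamples]\label{thm:known}
For each of the following conditions there exist $d\ge1$ and a finite set $F\subseteq\Z^d$ satisfying it:
\begin{enumerate}[(a)]
\item $F$ tiles, but not periodically (Greenfeld and Tao \cite{GT24}).
\item $F$ is spectral, but does not tile (Tao \cite{Tao}).
\item $F$ tiles, but is not spectral (Kolountzakis and Matolcsi \cite{KM}).
\end{enumerate}
\end{theorem}

It is therefore natural to ask how much regularity the positive results need. The closest earlier work known to us is that of Greenfeld and Kolountzakis \cite{GK}, who constructed \emph{connected} counterexamples of all three kinds. They asked whether the periodic tiling conjecture holds in all dimensions for simply connected sets, or at least for topological balls, and whether some topological hypothesis restores either direction of Fuglede's conjecture. In $\Z^n$ there is a further obvious candidate for a sufficient hypothesis: one may hope that the theorems on convex bodies remain true for lattice-convex sets. We show that neither lattice-convexity nor being a ball is sufficient, even if the ball is star-shaped.

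\paragraph{Equal difference sets arising from the reflection of a summand.}
Averkov and Langfeld \cite{AL} studied pairs of lattice-convex sets of the form $X\oplus Y$ and $X\oplus(-Y)$, with $Y$ a lattice-convex tile. Such sets are \emph{homometric}: every vector occurs equally often as a difference in both of them; see also \cite{RS}. These pairs show that a uniqueness theorem for convex bodies can fail for lattice-convex sets.

We apply the same reflection to a sum that is not direct. The multiplicities of the differences may then change, but the differences themselves do not:
\begin{equation}\label{eq:reflect}
D(X+Y)=D(X)+D(Y)=D(X-Y).
\end{equation}
This is relevant because complements and spectra depend only on the difference set and the cardinality. The following fact is standard (for complements see \cite{Ko00}), and we recall its proof in Section~\ref{sec:tools}.

\begin{proposition}[Difference sets, complements and spectra]\label{prp:diff}
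Let $K,C\subseteq\Z^n$ be nonempty finite sets with $\card C=\card K$ and $D(C)\subseteq D(K)$. Then every complement of $K$ is a complement of $C$, and every spectrum of $K$ is a spectrum of $C$.
\end{proposition}

The notation of the next example is used throughout the paper.

\begin{example}\label{ex:TH}
Let $\Delta:=\{o,e_1,e_2\}\subseteq\Z^2$ and
\begin{align*}
T&:=\Delta+\Delta+\Delta=\setcond{x\in\Z_{\ge0}^2}{x_1+x_2\le3},\\
H&:=\Delta+\Delta-\Delta=\setcond{x\in\Z^2}{x_1,\ x_2,\ x_1+x_2\in\{-1,0,1,2\}}.
\end{align*}
By \eqref{eq:reflect} we have $D(T)=D(H)$, although $\card T=10$ and $\card H=12$; see Figure~\ref{fig:TH}. We identify $\Z^2$ with the first two coordinates of $\Z^4$ and supply the two missing points in new directions:
\[
R:=T\cup\{e_3,e_4\}\subseteq\Z^4 .
\]
Let $G:=\Z/2\Z\times\Z/2\Z\times\Z/3\Z$ and define $\psi\colon\Z^4\to G$ by
\[
\psi(x):=(x_1+x_3+x_4,\ x_2+x_3+x_4,\ x_1-x_2+x_3-x_4).
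\]
Then $\psi$ maps $R$ bijectively onto $G$. Indeed, $R$ consists of the three triples $v+\{o,2e_1,2e_2\}$ with $v\in\Delta$ and the triple $\{e_1+e_2,e_3,e_4\}$, and these are mapped onto the four cosets of $\Z/3\Z$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\filldraw[fill=gray!20] (0,0)--(3,0)--(0,3)--cycle;
\foreach \x/\y in {0/0,1/0,2/0,3/0,0/1,1/1,2/1,0/2,1/2,0/3} \fill (\x,\y) circle (3pt);
\node at (-0.9,1.5) {$T$};
\begin{scope}[shift={(8,1)}]
\filldraw[fill=gray!20] (0,-1)--(2,-1)--(2,0)--(0,2)--(-1,2)--(-1,0)--cycle;
\foreach \x/\y in {0/-1,1/-1,2/-1,-1/0,0/0,1/0,2/0,-1/1,0/1,1/1,-1/2,0/2} \fill (\x,\y) circle (3pt);
\node at (-1.9,0.5) {$H$};
\end{scope}
\end{tikzpicture}
\caption{The sets $T$ and $H$ have equal difference sets and different cardinalities.}\label{fig:TH}
\end{figure}

If $K$ contains $X\times T$ and has $12\card X$ elements, then by Proposition~\ref{prp:diff} every complement of $K$ is a complement of $X\times H$, \emph{wherever the other $2\card X$ points of $K$ lie}. These points are thus free to express a second tiling equation, and they can be placed so that $K$ is lattice-convex.

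\paragraph{New contributions.} We obtain the following results.
\begin{enumerate}[I.]
\item \emph{Universality of lattice-convex down-sets.} With respect to (T), (P) and (S), every finite subset of $\Z^d$ can be replaced by a lattice-convex down-set of higher dimension (Theorem~\ref{thm:main}).
\item \emph{Lattice-convex counterexamples.} The theorems of Venkov--McMullen and Lev--Matolcsi do not carry over to lattice-convex sets (Corollary~\ref{cor:discrete}).
\item \emph{Star-shaped counterexamples.} The periodic tiling conjecture and both directions of Fuglede's conjecture fail for star-shaped topological balls (Corollary~\ref{cor:balls}). This answers the above questions from \cite{GK} in the negative.
\item \emph{An explicit example.} There is a lattice-convex spectral set in $\Z^{17}$ which does not tile (Example~\ref{ex:17}).
\end{enumerate}

Several ingredients besides the reflection have predecessors. Combining a system of tiling equations into a single equation is an idea of Greenfeld and Tao \cite{GT23,GT24}; the new point here is a way of doing so that respects convexity. Thickening a set by a direct summand in new coordinates is used in \cite{GK}. The pigeonhole argument which removes a summand from a spectral set follows \cite{KM,GL}.

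\paragraph{Structure of the paper.}
Section~\ref{sec:results} contains the statements of the results and some open problems. Section~\ref{sec:tools} provides general tools and derives the corollaries. Section~\ref{sec:main} is devoted to Theorem~\ref{thm:main}. Section~\ref{sec:examples} gives the explicit example and describes a limitation of the method.

Two more pieces of notation are needed. For finite $X\subseteq\Z^n$ we let $[X]:=\sum_{x\in X}z_1^{x_1}\cdots z_n^{x_n}$, an element of the Laurent polynomial ring over $\Z$. Thus $[X\oplus Y]=[X][Y]$. The factors of a product of groups are regarded as subgroups, so that also $[X\times Y]=[X][Y]$. The indicator function of a set $A$ is denoted by $1_A$.

\section{Main results}\label{sec:results}

\begin{theorem}[Universality of lattice-convex down-sets]\label{thm:main}
From every nonempty finite set $F\subseteq\Z^d$ one can construct $n\ge1$ and a lattice-convex down-set $K\subseteq\{0,1,2,3\}^n$ such that:
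\begin{enumerate}[(a)]
\item $K$ tiles $\Z^n$ if and only if $F$ tiles $\Z^d$.
\item $K$ tiles $\Z^n$ periodically if and only if $F$ tiles $\Z^d$ periodically.
\item $K$ is spectral if and only if $F$ is spectral.
\end{enumerate}
\end{theorem}

The construction is an algorithm. Hence, if the dimension is part of the input, each of the three properties is decidable for lattice-convex down-sets only if it is decidable for all finite sets. Theorems~\ref{thm:known} and~\ref{thm:main} immediately give the following.

\begin{corollary}[Lattice-convex counterexamples]\label{cor:discrete}
In suitable dimensions there exist lattice-convex down-sets of each of the following kinds: tiles with no periodic complement, spectral sets which do not tile, and tiles which are not spectral.
\end{corollary}

A \emph{star body} is a compact set which is star-shaped with respect to an interior point and has a continuous radial function with respect to this point. Every star body is homeomorphic to a closed ball.

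\begin{corollary}[Star-shaped counterexamples]\label{cor:balls}
For every sufficiently large $n$ there exist star bodies $\Omega_1,\Omega_2,\Omega_3\subseteq\R^n$ such that:
\begin{enumerate}[(a)]
\item $\Omega_1$ tiles $\R^n$ by translations, but not periodically.
\item $\Omega_2$ is spectral, but does not tile $\R^n$ by translations.
\item $\Omega_3$ tiles $\R^n$ by translations, but is not spectral.
\end{enumerate}
Each $\Omega_i$ is a union of boxes $[0,k_1]\times\cdots\times[0,k_n]$ with $k_1,\ldots,k_n\in\{1,2,3,4\}$. In particular, it is star-shaped with respect to every point of $[0,1]^n$.
\end{corollary}

The dimension $n$ in Theorem~\ref{thm:main} grows rapidly with $F$, and our results say nothing about small dimensions. We leave the following problems open.

\begin{problem}
What are the smallest dimensions in which the sets of Corollaries~\ref{cor:discrete} and~\ref{cor:balls} exist?
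\end{problem}

\begin{problem}\label{prob:01}
Does Theorem~\ref{thm:main} hold with $K\subseteq\{0,1\}^n$? Down-sets of this kind are the same as abstract simplicial complexes.
\end{problem}

\section{Proofs of the general tools and of the corollaries}\label{sec:tools}

\begin{proof}[Proof of Proposition~\ref{prp:diff}]
Let $A$ be a complement of $K$. Then $D(A)\cap D(C)=\{o\}$, so the function $h:=1-1_A*1_C$ is nonnegative. From $1_A*1_K=1$ we get $h*1_K=\card K-\card C=0$. Hence $h=0$, and $A$ is a complement of $C$.

Let $\Lambda$ be a set of $\card K$ characters. The square matrix $(\lambda(x))_{\lambda\in\Lambda,x\in K}$ has entries of modulus one, so its rows are orthogonal if and only if its columns are. Thus $\Lambda$ is a spectrum of $K$ if and only if $\sum_{\lambda\in\Lambda}\lambda(v)=0$ for all $v\in D(K)\setminus\{o\}$. This condition passes from $K$ to $C$.
\end{proof}

We call a set $C$ as in Proposition~\ref{prp:diff} a \emph{companion} of $K$. A companion of a companion of $K$ is again a companion of $K$. Let $I(K)$ be the ideal of the Laurent polynomial ring generated by the polynomials $[C]$, where $C$ runs over all companions of $K$.

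\begin{lemma}\label{lem:ideal}
If $\card X=\card K$ and $[X]\in I(K)$, then every complement of $K$ is a complement of $X$, and every spectrum of $K$ is a spectrum of $X$.
\end{lemma}
\begin{proof}
Write $[X]=\sum_i f_i[C_i]$ with companions $C_i$, and let $c_i$ be the sum of the coefficients of $f_i$. Comparing cardinalities gives $\sum_ic_i=1$. If $A$ is a complement of $K$, then $1_A*1_{C_i}=1$ for all $i$, and so $1_A*1_X=\sum_ic_i=1$. If $\lambda\ne\mu$ belong to a spectrum of $K$, then evaluation at the character $\lambda\overline\mu$ is a ring homomorphism which annihilates all $[C_i]$. Hence it annihilates $[X]$, that is, $\lambda$ and $\mu$ are orthogonal on $X$.
\end{proof}

A \emph{stack} of $F\subseteq\Z^d$ is a set of the form $\bigcup_{g\in Q}(F+v_g)\times\{g\}\subseteq\Z^d\times Q$, where $Q$ is a finite abelian group and the vectors $v_g\in\Z^d$ are arbitrary.

\begin{lemma}\label{lem:lift}
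Each of the properties \textup{(T)}, \textup{(P)}, \textup{(S)} passes
\begin{enumerate}[(a)]
\item from $F$ to every stack of $F$;
\item from $\Phi(X)$ to $X$, whenever $\Phi\colon\Gamma\to\Gamma'$ is a homomorphism that is injective on $X\subseteq\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): If $A$ is a complement of $F$, then $A\times\{o\}$ is a complement of the stack, and it is periodic if $A$ is. The sum of a character $(\lambda,\chi)$ over the stack equals
\[
\Bigl(\sum_{f\in F}\lambda(f)\Bigr)\Bigl(\sum_{g\in Q}\lambda(v_g)\chi(g)\Bigr).
\]
This vanishes if the first factor does, and also if $\lambda$ is trivial and $\chi$ is not. So, if $\Lambda$ is a spectrum of $F$, then $\Lambda\times\widehat Q$ is a spectrum of the stack, where $\widehat Q$ is the character group of $Q$.

(b): Let $A$ be a complement of $\Phi(X)$. For every $y\in\Gamma$ there is exactly one $x\in X$ with $\Phi(y)-\Phi(x)\in A$. Thus $\Phi^{-1}(A)$ is a complement of $X$, and it is periodic if $A$ is. Composing the characters of a spectrum of $\Phi(X)$ with $\Phi$ gives a spectrum of $X$.
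\end{proof}

We call a finite set $Y\subseteq\Z^n$ \emph{separable} if the characters of $\Z^n$ can be divided into $\card Y$ classes so that no two characters of the same class are orthogonal on $Y$. Such summands can be cancelled.

\begin{lemma}\label{lem:cancel}
Let $Y\subseteq\Z^n$ be separable, and let $X_0,\ldots,X_m$ be nonempty finite subsets of equal cardinality of a subgroup $\Gamma\subseteq\Z^n$. If the sums $X_j\oplus Y$ are direct and jointly have one of the properties \textup{(T)}, \textup{(P)}, \textup{(S)}, then $X_0,\ldots,X_m$ jointly have this property in $\Gamma$.
\end{lemma}
\begin{proof}
If $A$ is a common complement of the sets $X_j\oplus Y$, then $(A\oplus Y)\cap\Gamma$ is a common complement of the sets $X_j$ in $\Gamma$, and it is periodic if $A$ is. A common spectrum of the sets $X_j\oplus Y$ has $\card{X_0}\card Y$ elements, so $\card{X_0}$ of them lie in one class. The inner product of two characters on $X_j\oplus Y$ is the product of their inner products on $X_j$ and on $Y$. Hence the chosen characters are pairwise orthogonal on every $X_j$.
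\end{proof}

\begin{lemma}\label{lem:separable}
Two-point sets are separable, and so is the set $H$, placed in any two coordinates of $\Z^n$. Direct sums of separable sets are separable.
\end{lemma}
\begin{proof}
For $\{x,y\}$, classify $\chi$ according to whether the argument of $\chi(x-y)$ lies in $[0,\pi)$ or in $[\pi,2\pi)$. For a direct sum, take the common refinement of the partitions.

For $H$ we may assume $n=2$. Let $\Sigma$ be the group of the $12$ characters that are trivial on $(2,2)$ and $(-2,4)$. It suffices to show that $\sum_{x\in H}\chi(x)=0$ implies $\chi\in\Sigma$. Indeed, we can then distribute the $12$ elements of each coset of $\Sigma$ over $12$ different classes.

Choose complex numbers $a,b,c$ of modulus one with $abc=1$, $a/c=\chi(e_1)$ and $b/c=\chi(e_2)$, and put $t:=a+b+c$. Let $u$ and $w$ be the sums of the monomials $a^ib^jc^k$ over the distinct permutations $(i,j,k)$ of $(1,1,-1)$ and of $(2,0,-1)$, respectively. Expanding gives $t^2\bar t=w+2u+5t$ and $\bar t^{\,2}=u+2t$. Therefore
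\[
c\sum_{x\in H}\chi(x)=t+u+w=t(\card t^2-2)-\bar t^{\,2}.
\]
Suppose that this is zero. Comparing moduli yields $\card t\in\{0,1,2\}$, and then $t^3=0$, $-1$ or $8$, respectively. After multiplying $a,b,c$ by a common cube root of unity, we have $t\in\{0,-1,2\}$. Now $a,b,c$ are the roots of
\[
z^3-tz^2+tz-1=(z-1)(z^2+(1-t)z+1),
\]
and in all three cases they are sixth roots of unity. Thus $\chi(2,2)=c^{-6}=1$ and $\chi(-2,4)=b^6=1$.
\end{proof}

The last tool is the passage to $\R^n$. For (S) it is contained in \cite{KM}. For (T) and (P) we use the classical device of sliding the columns of a cube tiling.

\begin{lemma}\label{lem:cubes}
Let $K\subseteq\Z^n$ be nonempty and finite. Each of the properties \textup{(T)}, \textup{(P)}, \textup{(S)} holds for $\Omega:=K+[0,1]^n$ if and only if it holds for $K$.
\end{lemma}
\begin{proof}
Every complement of $K$ gives a tiling by $\Omega$. Conversely, let the translates $a+\Omega$ with $a\in A$ tile $\R^n$. The half-open cubes $a+k+[0,1)^n$ with $a\in A$ and $k\in K$ then partition $\R^n$ exactly, because a point $x$ lies in the same cubes as all points $x+y$ with sufficiently small positive coordinates $y_i$.

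Let $\sigma\colon\R\to\R$ satisfy $\sigma(t+1)=\sigma(t)+1$, and apply $\sigma$ to the $i$-th coordinate of every $a\in A$. The cubes meeting a fixed line parallel to $e_i$ all have the same value of $a_i$ modulo $1$. So they are all moved along the line by the same amount, and we again have a partition. Doing this for each $i$ in turn shows that the coordinatewise image $\sigma(A)$ gives a tiling by $\Omega$. For $\sigma(t)=\lfloor t\rfloor$ this image is a complement of $K$.

Suppose that $A$ is invariant under linearly independent vectors $w_1,\ldots,w_n$. There is a $\Q$-linear map $\tau\colon\R\to\Q$ with $\tau(1)=1$ such that $\tau(w_1),\ldots,\tau(w_n)$ are linearly independent. To find it, extend $1$ to a basis of the $\Q$-span of $1$ and the coordinates of the $w_i$, and send the other basis elements to sufficiently close rational numbers. For $\sigma(t)=\lfloor\tau(t)\rfloor$, the complement $\sigma(A)$ of $K$ is invariant under the vectors $N\tau(w_i)$, where $N$ is a common denominator. So it is periodic.

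For (S) we identify characters with frequency vectors. If $\Lambda$ is a spectrum of $K$, then $\Lambda+\Z^n$ is a spectrum of $\Omega$. Conversely, let $\Lambda$ be a spectrum of $\Omega$. Parseval's identity gives $\sum_{\lambda\in\Lambda}\card{\widehat{1_\Omega}(\xi-\lambda)}^2=\card K^2$ for every $\xi$. Integrating over $\xi\in[0,1)^n$, we obtain
\[
\int_{\R^n}\card{\widehat{1_\Omega}(\eta)}^2\;\card{\Lambda\cap([0,1)^n-\eta)}\,d\eta=\card K^2=\card K\int_{\R^n}\card{\widehat{1_\Omega}(\eta)}^2\,d\eta .
\]
Hence some translate of $[0,1)^n$ contains $\card K$ points of $\Lambda$. Their differences lie in $(-1,1)^n$, where the Fourier transform of the unit cube has no zeros. So these points form a spectrum of $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balls}]
Let $K$ be one of the down-sets given by Theorems~\ref{thm:known} and~\ref{thm:main}. Appending zero coordinates affects none of the three properties, so $K$ can be placed in any larger dimension. By Lemma~\ref{lem:cubes}, the set $\Omega=K+[0,1]^n$ is a counterexample of the same kind as $K$. Since $K$ is a down-set, $\Omega$ is the union of the boxes $\prod_i[0,k_i+1]$ with $k\in K$. The center of $[0,1]^n$ is an interior point of each of them. The radial function of $\Omega$ with respect to this point is thus the maximum of finitely many positive continuous functions.
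\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The proof has three stages. Lemma~\ref{lem:rigid} replaces $F$ by a set whose linear structure is determined by its relations $a-b=a'-b'$. Lemma~\ref{lem:blocks} expresses these relations by a system of $0/1$-sets whose union is a down-set. Finally, Example~\ref{ex:TH} is used to merge this system into one set.

We call a finite set $F\subseteq\Z^d$ with $o\in F$ \emph{rigid} if the following holds for every abelian group $\Gamma$: each map $\phi\colon F\to\Gamma$ satisfying
\begin{equation}\label{eq:freiman}
\phi(o)=o,\qquad \phi(a)-\phi(b)=\phi(a')-\phi(b')\quad\text{whenever}\quad a-b=a'-b'
\end{equation}
extends to a homomorphism $\Z^d\to\Gamma$. The maps in \eqref{eq:freiman} are the normalized Freiman homomorphisms of order two; see \cite[Chapter~5]{TV}.

\begin{lemma}\label{lem:rigid}
From every nonempty finite $F\subseteq\Z^d$ one can construct a rigid set $F'\subseteq\Z^{d'}$ which has exactly the same properties among \textup{(T)}, \textup{(P)}, \textup{(S)} as $F$.
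\end{lemma}
\begin{proof}
Translate $F$ so that $o\in F$. Let $v_1,\ldots,v_s$ be a list of the vectors $\pm e_1,\ldots,\pm e_d$ in which each of them occurs at least once, and so often that every $f\in F$ is the sum of a sublist. In $\Z^d\times\Z^s$, let $y_1,\ldots,y_s$ be the unit vectors of the second factor, and put
\[
y_i':=2y_i-v_i,\qquad Y:=\bigoplus_{i=1}^s\bigl(\{o,y_i\}\oplus\{o,y_i'\}\bigr),\qquad F':=F\oplus Y .
\]
The sums are direct, as one sees by projecting to $\Z^s$, which maps $Y$ bijectively onto $\{0,1,2,3\}^s$. Reducing the last $s$ coordinates modulo $4$ maps $F'$ bijectively onto a stack of $F$. So the three properties pass from $F$ to $F'$ by Lemma~\ref{lem:lift}. They pass from $F'$ to $F$ by Lemmas~\ref{lem:cancel} and~\ref{lem:separable}.

Let $\phi\colon F'\to\Gamma$ satisfy \eqref{eq:freiman}. Then $\phi(x+y)=\phi(x)+\phi(y)$ whenever $x,y,x+y\in F'$. By induction,
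\begin{equation}\label{eq:additive}
\phi\Bigl(f+\sum_{i\in J}y_i+\sum_{i\in J'}y_i'\Bigr)=\phi(f)+\sum_{i\in J}\phi(y_i)+\sum_{i\in J'}\phi(y_i')
\end{equation}
for all $f\in F$ and $J,J'\subseteq\{1,\ldots,s\}$. Put $\nu_i:=2\phi(y_i)-\phi(y_i')$. If $\sum_{i\in J}v_i=f\in F$, then $x:=\sum_{i\in J}y_i$ satisfies $x+x=f+\sum_{i\in J}y_i'\in F'$. Applying $\phi$ and \eqref{eq:additive} gives
\begin{equation}\label{eq:nu}
\sum_{i\in J}\nu_i=\phi(f).
\end{equation}
The case $f=o$ shows that $\nu_i=-\nu_k$ whenever $v_i=-v_k$, and hence also $\nu_i=\nu_k$ whenever $v_i=v_k$. Thus there is a homomorphism $\Phi\colon\Z^d\times\Z^s\to\Gamma$ with $\Phi(v_i)=\nu_i$ and $\Phi(y_i)=\phi(y_i)$ for all $i$. It agrees with $\phi$ at each $y_i'$ by the definition of $\nu_i$, on $F$ by \eqref{eq:nu}, and then on $F'$ by \eqref{eq:additive}.
\end{proof}

\begin{lemma}\label{lem:blocks}
From every rigid set $F\subseteq\Z^d$ one can construct sets $S_0,\ldots,S_m\subseteq\{0,1\}^p$ and homomorphisms $\pi\colon\Z^p\to\Z^d$ and $\delta\colon\Z^p\to\Z^r$ such that:
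\begin{enumerate}[(a)]
\item $\pi$ maps each $S_j$ bijectively onto a translate $F+v_j$, where $v_0=o$.
\item $\delta$ has a constant value $\delta_j\in\{0,1\}^r$ on each $S_j$. These values are pairwise distinct, and $\delta_0=o$.
\item $S_0\cup\cdots\cup S_j$ is a down-set for every $j$.
\item If $S_0,\ldots,S_m$ jointly have one of the properties \textup{(T)}, \textup{(P)}, \textup{(S)}, then $F$ has this property.
\end{enumerate}
\end{lemma}
\begin{proof}
By a \emph{relation} we mean a quadruple $(a,b,a',b')\in F^4$ with $a-b=a'-b'\ne o$. Let $r-1$ be twice the number of relations. We label the unit vectors of $\Z^p$ as $g^0_f$ with $f\in F\setminus\{o\}$, and $g^i_f$ with $f\in F$ and $1\le i\le r$. Define $\pi(g^i_f):=f$ for all $i$, as well as $\delta(g^0_f):=o$ and $\delta(g^i_f):=e_i$ for $i\ge1$. Let
\[
S_0:=\{o\}\cup\setcond{g^0_f}{f\in F\setminus\{o\}},\qquad S_i:=\setcond{g^i_f}{f\in F}\quad(1\le i\le r).
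\]
For distinct $i,k\in\{1,\ldots,r\}$ and a relation $(a,b,a',b')$, let $L_{i,k}(a,b,a',b')$ be the set obtained from $S_i+g^k_{b'}$ by replacing the point $g^i_a+g^k_{b'}$ with $g^i_b+g^k_{a'}$. These two points have the same image under $\pi$. So $\pi$ maps the new set bijectively onto $F+b'$. The map $\delta$ has the value $e_i+e_k$ on it.

To each relation $(a,b,a',b')$ we assign its own two indices $i,k\in\{2,\ldots,r\}$ and the three sets
\begin{equation}\label{eq:links}
L_{1,i}(a,b,a,b),\qquad L_{i,k}(a,b,a,b),\qquad L_{k,1}(a,b,a',b').
\end{equation}
Let $S_{r+1},\ldots,S_m$ be all these sets, in any order. Then (a) holds. Assertion (b) holds because no unordered pair of indices is used twice. Assertion (c) holds because $S_0\cup\cdots\cup S_r$ consists of $o$ and all unit vectors, while every later point is the sum of two distinct unit vectors.

(d): Given a common complement $A$, let $N:=\setcond{x\in\Z^p}{A+x=A}$. Given a common spectrum $\Lambda$, multiply it by a character so that it contains the trivial character, and let $N$ be the intersection of the kernels of its elements. In both cases the following is true: if two sets have this complement or spectrum, and one arises from the other by replacing a point $x$ with $x'$, then $x-x'\in N$. In the first case we subtract the two tiling equations. In the second case we use that each nontrivial $\lambda\in\Lambda$ has sum zero on both sets.

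Translating a set changes neither its complements nor its spectra. Hence the sets \eqref{eq:links} give
\[
g^1_a-g^1_b\equiv g^i_a-g^i_b\equiv g^k_a-g^k_b\equiv g^1_{a'}-g^1_{b'}\pmod N .
\]
Thus the map $F\to\Z^p/N$, $f\mapsto g^1_f-g^1_o+N$, satisfies \eqref{eq:freiman} and extends to a homomorphism $\Phi\colon\Z^d\to\Z^p/N$. Distinct points of $S_1$ are incongruent modulo $N$, because $A+S_1$ is direct in the first case and $(\lambda(x))_{\lambda\in\Lambda,x\in S_1}$ is nonsingular in the second. So $\Phi$ is injective on $F$. The set $\Phi(F)$ is a translate of the image of $S_1$ in $\Z^p/N$. It therefore has the complement $A/N$, which is periodic if $A$ is, or the spectrum $\Lambda$, respectively. Lemma~\ref{lem:lift}\,(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rigid} we may assume that $F$ is rigid. We use the notation of Lemma~\ref{lem:blocks} and Example~\ref{ex:TH}, and we apply $\psi$ to tuples entry by entry.

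\emph{Step 1: Construction of $K$.}
For each $\gamma\in G^r\setminus\psi(T^r)$ we adjoin to $(\Z^2)^r$ a new coordinate with unit vector $b_\gamma$, and we put
\[
B:=T^r\cup\setcond{b_\gamma}{\gamma\in G^r\setminus\psi(T^r)}.
\]
This is a down-set with $12^r$ elements. Define the homomorphism $\iota\colon\Z^r\to G^r$ by $\iota(x):=(x_1\psi(e_3),\ldots,x_r\psi(e_3))$, and let $\gamma_j:=\iota(\delta_j)$. Since $\psi(e_3)\notin\psi(T)$, Lemma~\ref{lem:blocks}\,(b) shows that $\gamma_1,\ldots,\gamma_m$ are distinct elements of $G^r\setminus\psi(T^r)$. Let $u_j:=(e_3,\ldots,e_3,e_4)\in R^j$. Starting with $K_0:=S_0\times B$, we define for $j=1,\ldots,m$
\begin{align*}
U_j&:=S_0\times\{b_{\gamma_j}\}\times\{u_j\},\qquad V_j:=S_j\times\{o\}\times\{o\},\\
K_j&:=\bigl((K_{j-1}\times R)\setminus U_j\bigr)\cup V_j .
\end{align*}
Finally, $K:=K_m$.

Write $W_j:=S_0\cup\cdots\cup S_j$. By induction,
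\begin{equation}\label{eq:sandwich}
(S_0\times B\times\{e_3\}^j)\cup(W_j\times\{o\}\times\{o\})\subseteq K_j\subseteq(S_0\times B\times R^j)\cup(W_j\times\{o\}\times R^j).
\end{equation}
The first inclusion shows that $U_j\subseteq K_{j-1}\times R$. The second shows that $V_j$ is disjoint from $K_{j-1}\times R$, because the sets $S_0,\ldots,S_m$ are pairwise disjoint. Hence $\card{K_j}=12\card{K_{j-1}}$ and $\card K=12^{r+m}\card F$. If $R_j$ denotes the copy of $R$ in the $j$-th factor $\Z^4$, we have
\begin{equation}\label{eq:recursion}
[K_j]=[K_{j-1}][R_j]-[U_j]+[V_j].
\end{equation}
All coordinates of points of $K$ lie in $\{0,1,2,3\}$.

\emph{Step 2: $K$ is a down-set.}
The set $K_0$ is a down-set. If $K_{j-1}$ is a down-set, then so is $K_{j-1}\times R$. Let a point $(x,b,t)\in K_{j-1}\times R$ dominate a point of $U_j$. Since $b_{\gamma_j}$ is maximal in $B$ and $u_j$ is maximal in $R^j$, we have $b=b_{\gamma_j}$ and $t=u_j$. As $b\ne o$, \eqref{eq:sandwich} gives $x\in S_0$. So $(x,b,t)\in U_j$, and removing $U_j$ leaves a down-set. The set $K_j$ is the union of this down-set and the down-set $W_j\times\{o\}\times\{o\}$.

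\emph{Step 3: $K$ is lattice-convex.}
Call a coordinate \emph{wide} if it is one of the two coordinates of a copy of $T$, and \emph{narrow} otherwise. Narrow coordinates take only the values $0$ and $1$. By a \emph{fiber} of a set we mean a nonempty subset obtained by fixing all narrow coordinates. Each fiber of $K_0$ and of $R$ is a Cartesian product of copies of $T$ and single points. This property is inherited by every $K_j$: each point of $U_j$ is a whole fiber of $K_{j-1}\times R$, and each point of $V_j$ is a whole fiber of $K_j$. In particular, all fibers of $K$ are lattice-convex.

Let $x\in\conv(K)$ be an integer point. Its narrow coordinates form a vertex of a unit cube. So $x$ is a convex combination of points of a single fiber, and therefore $x\in K$.

\emph{Step 4: The three properties pass from $F$ to $K$.}
Define a homomorphism $\Psi$ from the ambient lattice of $K$ to $\Z^d\times G^r\times G^m$ by
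\begin{align*}
\Psi(x)&:=(\pi(x),\iota(\delta(x)),o)&&\text{for }x\in\Z^p,\\
\Psi(y)&:=(o,\psi(y),o)&&\text{for }y\in(\Z^2)^r,\\
\Psi(b_{\gamma_j})&:=(v_j,\gamma_j,-\psi(u_j))&&\text{for }1\le j\le m,\\
\Psi(b_\gamma)&:=(o,\gamma,o)&&\text{for all other }\gamma,\\
\Psi(t)&:=(o,o,\psi(t))&&\text{for }t\in(\Z^4)^m,
\end{align*}
where $u_j$ is padded with zeros. Both $U_j$ and $V_j$ are mapped bijectively onto $(F+v_j)\times\{\gamma_j\}\times\{o\}$. By \eqref{eq:recursion}, the sets $K$ and $S_0\times B\times R^m$ therefore have the same image, counted with multiplicities.

For $(x,b,t)\in S_0\times B\times R^m$, the last two components of $\Psi(x,b,t)$ do not depend on $x$. They define a bijection $B\times R^m\to G^r\times G^m$, since the component in $G^r$ determines $b$, and then the component in $G^m$ determines $t$. For fixed $(b,t)$, the first component runs once through a translate of $F$. Thus $\Psi$ maps $K$ bijectively onto a stack of $F$, and Lemma~\ref{lem:lift} applies.

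\emph{Step 5: The three properties pass from $K$ to $F$.}
We now replace the copies of $T$ by copies of $H$, one after the other. Let $H_j$ be the copy of $H$ in the $j$-th factor $\Z^4$, and put
\[
C_j:=K_j\times H_{j+1}\times\cdots\times H_m\qquad(0\le j\le m).
\]
The last entry of $u_j$ is not in $T$, so $K_j\supseteq K_{j-1}\times T$. Since $D(T)=D(H)$ and $\card H=12$, the set $K_{j-1}\times H$ is a companion of $K_j$. Hence $C_{j-1}$ is a companion of $C_j$, and all $C_j$ are companions of $C_m=K$. Let $Y:=H^r\times H_1\times\cdots\times H_m$, where $H^r$ occupies the coordinates of $T^r\subseteq B$. For the same reason, $S_0\times Y$ is a companion of $C_0$. In particular, $[S_0][Y]\in I(K)$.

For $j\ge1$, equation \eqref{eq:recursion} gives
\[
([V_j]-[U_j])\,[H_j]\cdots[H_m]=[H_j][C_j]-[R_j][C_{j-1}]\in I(K).
\]
Multiplying by the remaining factors of $[Y]$, we get $([V_j]-[U_j])[Y]\in I(K)$. Here $[V_j]=[S_j]$, and $[U_j]$ is a monomial times $[S_0]$. Consequently
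\[
[S_j\times Y]\in I(K)\qquad\text{for all }j\in\{0,\ldots,m\}.
\]
Each of the sets $S_j\times Y$ has $\card K$ elements. So, if $K$ has one of the three properties, then by Lemma~\ref{lem:ideal} these sets have it jointly. The set $Y$ is separable by Lemma~\ref{lem:separable}. By Lemma~\ref{lem:cancel}, the sets $S_0,\ldots,S_m$ have the property jointly, and by Lemma~\ref{lem:blocks}\,(d) so does $F$.
\end{proof}

\section{Constructions and examples}\label{sec:examples}

\paragraph{Merging two lattice-convex sets.}
If a down-set is not required, Example~\ref{ex:TH} can be used more economically. For lattice-convex sets $X,X'\subseteq\Z^n$ of equal cardinality let
\[
M(X,X'):=\bigl(X\times(R\setminus\{e_4\})\bigr)\cup\bigl(X'\times\{e_4\}\bigr)\subseteq\Z^{n+4}.
\]

\begin{lemma}\label{lem:merge}
The set $M:=M(X,X')$ is lattice-convex, and the following statements hold:
\begin{enumerate}[(a)]
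\item If $A$ is a complement of $M$, then $(A\oplus H)\cap\Z^n$ is a complement of both $X$ and $X'$.
\item If $\Lambda$ is a spectrum of both $X$ and $X'$, then $\Lambda\times\{\chi\circ\psi:\chi\in\widehat G\}$ is a spectrum of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The last two coordinates take only the values $0$ and $1$ on $M$. Fixing them leaves a copy of $X\times T$, of $X$, or of $X'$. So lattice-convexity follows as in Step~3.

(a): The set $X\times H$ is a companion of $M$, and
\[
[H][M]-[R\setminus\{e_4\}]\,[X\times H]=[\{e_4\}]\,[X'\times H].
\]
Monomials are invertible, so $[X'\times H]\in I(M)$. By Lemma~\ref{lem:ideal}, $A$ is a complement of $X\times H$ and of $X'\times H$, which gives the assertion.

(b): Two characters with different first components are orthogonal on each of the twelve copies of $X$ or $X'$ in $M$. Two distinct characters with the same first component are orthogonal because $\psi$ maps $R$ bijectively onto $G$.
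\end{proof}

\paragraph{A lattice-convex spectral set in dimension $17$ which does not tile.}
The counterexample of Tao \cite{Tao} starts from a $6\times6$ matrix whose entries are cube roots of unity and whose rows are orthogonal. Such a matrix provides a spectrum $\Lambda$ of $X_0:=\{o,e_1,\ldots,e_5\}\subseteq\Z^5$ consisting of characters that are trivial on $3\Z^5$.

\begin{example}\label{ex:17}
For $1\le i\le5$, let $X_i$ arise from $X_0$ by replacing $e_i$ with $e_i+3e_{i+1}$, where $e_6:=e_1$. Each $X_i$ is the vertex set of a unimodular simplex and hence lattice-convex, and $\Lambda$ is a spectrum of each $X_i$. A common complement of $X_0,\ldots,X_5$ would be invariant under $3\Z^5$. This is impossible, because $6$ does not divide $3^5$. Put
\begin{align*}
&Z_1:=M(X_0,X_1),\qquad Z_2:=M(X_2,X_3),\qquad Z_3:=M(X_4,X_5),\\
&K:=M\bigl(M(Z_1,Z_2),M(Z_3,Z_3)\bigr)\subseteq\Z^{17}.
\end{align*}
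The complement and the spectrum produced in Lemma~\ref{lem:merge} depend only on $A$ and $\Lambda$, respectively. Three rounds of that lemma thus show that $K$ is lattice-convex and spectral, and that $K$ does not tile. It has $6\cdot12^3=10368$ points.
\end{example}

\paragraph{The method does not reach $0/1$-sets.}
Our construction needs a down-set $T$ and a strictly larger set $H$ with $D(H)\subseteq D(T)$. No down-set $T\subseteq\{0,1\}^n$ admits such a set. Indeed, after a translation we would have $H\subseteq\{0,1\}^n$, so both sets can be viewed as families of subsets of $\{1,\ldots,n\}$. Since $T$ is a down-set, it contains $J\setminus J'$ for all $J,J'\in H$. By the theorem of Marica and Sch\"onheim \cite{MS}, a family of $k$ sets has at least $k$ distinct set differences, and hence $\card H\le\card T$. Problem~\ref{prob:01} therefore calls for a different idea.

\end{document}
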